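\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dv}{\nabla_x\cdot}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A Short Proof of Well Posedness\\ for Crowds Interacting with Agents}
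\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent We give a short proof of the theorem of Borsche, Colombo,
  Garavello and Meurer on multidimensional systems of nonlocal
  conservation laws coupled with ODEs. One Gr\"onwall inequality, for
  a doubled $L^1$ distance with an algebraically decaying kernel,
  yields uniqueness, the total variation bound and the stability with
  respect to the flux. One contraction, global in time, then gives the
  theorem. The only result on conservation laws that we quote is
  Kru\v zkov's existence theorem for smooth fluxes.

  \medskip

  \noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35B30.
\end{abstract}

\section{Introduction}
\label{sec:I}

We consider several crowds that share their space with finitely many
agents. Each crowd obeys a conservation law, the agents obey an
ordinary differential equation, and all of them react to spatial
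averages of the crowd densities.

At time $t\in\R^+$, let $\rho^1(t,x),\ldots,\rho^n(t,x)$ be the
densities at the point $x\in\R^d$, and let $p(t)\in\R^m$ be the state
of the agents. With $\rho=(\rho^1,\ldots,\rho^n)$, the equations read
\begin{equation}
  \label{eq:1}
  \left\{
    \begin{array}{l}
      \partial_t\rho^i
      +\dv\left[q^i(\rho^i)\;
        v^i\bigl(t,x,\cA^i(\rho(t))(x),p\bigr)\right]=0,
      \qquad i=1,\ldots,n,
      \\[6pt]
      \dot p=F\bigl(t,p,\cB(\rho(t))(p)\bigr).
    \end{array}
  \right.
\end{equation}
Here $q^i$ accounts for congestion, $v^i$ is a velocity, and the
operators $\cA^i$ and $\cB$ compute the averages.

System~\eqref{eq:1} was introduced by Borsche, Colombo, Garavello and
Meurer~\cite{BCGM}, after the models in~\cite{CLM1,CLM2}, and was
applied there to guided tourists, to crosswalks and to police
separating rival groups. Their main result, \cite[Theorem~2.2]{BCGM},
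gives global existence, uniqueness, and Lipschitz dependence on the
data and on $q$, $v$, $F$. Its proof is a local fixed point argument,
followed by a continuation argument and by four separate stability
arguments. The analytic core is imported from~\cite{LM}, which
refines~\cite{CMR}. It consists of two theorems on scalar equations,
each with its own long proof: a total variation bound, and a stability
estimate with respect to the flux.

We replace both theorems by one elementary inequality, proved in full
in Lemma~\ref{lem:key}. It concerns the quantity
\begin{equation}
  \label{eq:D}
  D_\eps(u,w)=\iint\abs{u(x)-w(y)}\,\omega_\eps(x-y)\dd x\dd y,
  \qquad
  \omega_\eps(z)=\frac{c_d\,\eps^2}{(\eps+\abs z)^{d+2}},
\end{equation}
where $c_d$ is such that $\int\omega_\eps=1$. For this kernel,
$(\eps+\abs z)\abs{\nabla\omega_\eps}$ is a constant multiple of
$\omega_\eps$. As a consequence, along two solutions with different
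fluxes, the errors produced by doubling the variables are controlled
by $D_\eps$ itself and by the mass. The resulting inequality is closed
at every fixed $\eps$ and requires no regularity of the solutions.
Letting $\eps\to0$ gives uniqueness. Comparing a solution with itself
gives the total variation bound. Taking $\eps$ equal to the distance
between the fluxes gives stability. The constants are worse than those
in~\cite{LM}, but this does not affect the theorem.

The method has several antecedents. The doubling of variables is due
to Kru\v zkov~\cite{Kruzkov}, and its use at a positive scale to
Kuznetsov~\cite{Kuznetsov}, see also~\cite{BP}. Closest to our
argument is the work of Ben Belgacem and Jabin~\cite{BJ}. For the same
scalar equation, with Sobolev velocities, they obtain compactness by
comparing a solution with itself through the kernel
$(\eps+\abs z)^{-d}$. Here the kernel has a finite first moment, and
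the functional is also applied to solutions of two different
equations. Tuning a scale to the distance between two vector fields is
familiar from the linear theory~\cite{CDL,Seis}. The description of
$BV$ through double integrals comes from~\cite{BBM,Davila}, and it is
used in~\cite{CMR,LM} with compactly supported kernels. The weighted
distance in our fixed point argument is Bielecki's~\cite{Bielecki}.

Other approaches to related equations are available. The stability
estimate in~\cite{CK} presupposes a bound on the total variation.
Nonlocal systems are studied through numerical schemes
in~\cite{AHV,BF}, and the one dimensional periodic case is treated
in~\cite{CGN}.

Section~\ref{sec:AR} contains the assumptions and the theorem. The
example in Section~\ref{sec:EX} shows the need for a bound on
$\nabla_xv$ that is left implicit in~\cite{BCGM}. The proofs are in
Section~\ref{sec:TD}.

\section{Analytical Results}
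\label{sec:AR}

We set $\R^+=[0,+\infty[$ and fix $R>0$. The $L^1$ norm and the total
variation of $\rho$ are the sums of those of its components. The space
$C^2_b$ consists of the $C^2$ maps that are bounded together with
their first and second derivatives. For $i=1,\ldots,n$, we assume:

\begin{description}
\item[(q)] $q^i\colon\R\to\R$ is locally Lipschitz and
  $q^i(0)=q^i(R)=0$.

\item[(v)] $v^i=v^i(t,x,A,p)$ belongs to
  $(C^2\cap L^\infty)(\R^+\times\R^d\times\R^d\times\R^m;\R^d)$. The
  maps $v^i$, $\dv v^i$, $\nabla_Av^i$ and their first derivatives in
  $(x,A,p)$ are bounded when $x$ ranges in $\R^d$ and $(t,A,p)$ ranges
  in a bounded set.

\item[(F)] $F\colon\R^+\times\R^m\times\R^\ell\to\R^m$ is measurable
  in $t$. For each compact $K\subset\R^m$, it is Lipschitz in
  $(p,b)\in K\times\R^\ell$, uniformly in $t$. For some
  $C_F\in L^1_{loc}(\R^+;\R^+)$, we have
  $\abs{F(t,p,b)}\le C_F(t)\,(1+\abs p+\abs b)$.

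\item[($\boldsymbol{\cA}$)]
  $\cA^i\colon L^1(\R^d;\R^n)\to C^2_b(\R^d;\R^d)$ is Lipschitz with
  constant $L_A$, and $\cA^i(0)=0$.

\item[($\boldsymbol{\cB}$)]
  $\cB\colon L^1(\R^d;\R^n)\to W^{1,\infty}(\R^m;\R^\ell)$ is
  Lipschitz with constant $L_B$, and $\cB(0)=0$.
\end{description}

Conditions \textbf{(F)} and \textbf{($\boldsymbol{\cB}$)} are those
of~\cite{BCGM}. Conditions \textbf{(q)} and
\textbf{($\boldsymbol{\cA}$)} are weaker: there, $q^i$ is in
$C^2(\R^+;\R^+)$, and we extend it by $0$, while $\cA^i$ also takes
values in $W^{2,1}$. The bounds in \textbf{(v)} are used
in~\cite{BCGM} in a stronger form, with a majorant in
$(L^1\cap L^\infty)(\R^d)$. We return to the one on $\nabla_xv^i$ in
Section~\ref{sec:EX}.

Let $q$ be as in \textbf{(q)}, and let $V=V(t,x)$ be bounded, with $V$
and $\nabla_xV$ continuous. A \emph{Kru\v zkov solution} on $[0,T]$ of
\begin{equation}
  \label{eq:scalar}
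  \partial_t\rho+\dv\bigl(q(\rho)\,V\bigr)=0,\qquad\rho(0)=\rho_o,
\end{equation}
is a bounded function $\rho\in C^0([0,T];L^1_{loc}(\R^d))$ such that
$\rho(0)=\rho_o$ and, for all $k\in\R$,
\begin{equation}
  \label{eq:entropy}
  \partial_t\abs{\rho-k}
  +\dv\bigl[\sgn(\rho-k)\,(q(\rho)-q(k))\,V\bigr]
  +\sgn(\rho-k)\,q(k)\,\dv V\le0
\end{equation}
in the sense of distributions on $]0,T[\times\R^d$. Other initial
times are treated in the same way.

\begin{definition}
  \label{def:sol}
  Let $I\subseteq\R^+$ be an interval with minimum $t_o$. A pair
  $(\rho,p)\in C^0(I;L^1(\R^d;\R^n)\times\R^m)$ is a \emph{solution}
  to~\eqref{eq:1} with datum $(\rho,p)(t_o)$ if, on each
  $[t_o,T]\subseteq I$,
  \begin{enumerate}
  \item every $\rho^i$ is a Kru\v zkov solution of~\eqref{eq:scalar}
    with $q=q^i$ and
    $V(t,x)=v^i\bigl(t,x,\cA^i(\rho(t))(x),p(t)\bigr)$;
  \item $p$ is absolutely continuous and satisfies the second equation
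    in~\eqref{eq:1} for a.e.~$t$.
  \end{enumerate}
\end{definition}

Set $\cD=(L^1\cap BV)(\R^d;[0,R]^n)\times\R^m$, and let $\cD_M$ be the
set of the $(\rho_o,p_o)\in\cD$ with
$\norm{\rho_o}_{L^1}+\TV(\rho_o)+\abs{p_o}\le M$. The following
statement is~\cite[Theorem~2.2]{BCGM}, with the added information that
the estimates are uniform on $\cD_M$. It is proved in
Section~\ref{sec:TD}.

\begin{theorem}
  \label{thm:main}
  Under \textbf{(q)}, \textbf{(v)}, \textbf{(F)},
  \textbf{($\boldsymbol{\cA}$)} and \textbf{($\boldsymbol{\cB}$)},
  there are maps $\cP_{t_1,t_2}\colon\cD\to\cD$, for
  $0\le t_1\le t_2$, with the following properties.
  \begin{enumerate}
  \item $\cP_{t,t}$ is the identity, and
    $\cP_{t_2,t_3}\circ\cP_{t_1,t_2}=\cP_{t_1,t_3}$ whenever
    $t_1\le t_2\le t_3$.

  \item For $(\rho_o,p_o)\in\cD$ and $t_o\ge0$, the map
    $t\mapsto\cP_{t_o,t}(\rho_o,p_o)$ is the unique solution
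    to~\eqref{eq:1} with datum $(\rho_o,p_o)$ at time $t_o$.

  \item For each $M>0$ there is $\mathcal L\in C^0(\R^+;\R^+)$, with
    $\mathcal L(0)=0$, such that any two solutions
    $(\rho_j,p_j)(t)=\cP_{0,t}(\rho_o^j,p_o^j)$ with data in $\cD_M$
    satisfy
    \begin{align*}
      \norm{\rho_1(t)-\rho_2(t)}_{L^1}
      &\le(1+\mathcal L(t))\norm{\rho_o^1-\rho_o^2}_{L^1}
        +\mathcal L(t)\abs{p_o^1-p_o^2},
      \\
      \abs{p_1(t)-p_2(t)}
      &\le\mathcal L(t)\norm{\rho_o^1-\rho_o^2}_{L^1}
        +(1+\mathcal L(t))\abs{p_o^1-p_o^2}.
    \end{align*}

  \item Let $(q_j,v_j,F_j)$, $j=1,2$, satisfy \textbf{(q)},
    \textbf{(v)}, \textbf{(F)}, and set
    \[
      \Delta=\norm{q_1-q_2}_{W^{1,\infty}}
      +\norm{v_1-v_2}_{W^{1,\infty}}+\norm{F_1-F_2}_{L^\infty}.
    \]
    For each $M>0$ there is $\mathcal K\in C^0(\R^+;\R^+)$, with
    $\mathcal K(0)=0$, such that the corresponding solutions with a
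    common datum in $\cD_M$ at time $0$ satisfy
    \[
      \norm{\rho_1(t)-\rho_2(t)}_{L^1}\le\mathcal K(t)\,\Delta,
      \qquad
      \abs{p_1(t)-p_2(t)}\le\mathcal K(t)\,\Delta.
    \]
  \end{enumerate}
  The functions $\mathcal L$ and $\mathcal K$ depend only on $M$, on
  the dimensions and on the bounds in the assumptions.
\end{theorem}

\section{An Example}
\label{sec:EX}

All the bounds in \textbf{(v)} follow from conditions (v.1) and (v.2)
of~\cite{BCGM}, except possibly the one on $\nabla_xv^i$. This one is
part of (v.1) if $C^2$ is read there as $C^2_b$. It is not listed in
(v.2), but the proof in~\cite{BCGM} uses it to estimate the constant
$\kappa_o$. It has to be understood among the assumptions, because the
theorem is false without it.

Take $d=2$, $n=1$, $R=1$, and let $F$, $\cA$, $\cB$ vanish. Choose
$q\in C^2(\R^+;\R^+)$ with $q(u)=u$ on $[0,1/2]$ and $q(1)=0$, and set
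\begin{equation}
  \label{eq:ex}
  v(x)=g(\abs x)\,(-x_2,x_1),
  \qquad
  g(r)=e^{-r^2}\sin\bigl(e^{3r^2}\bigr),
  \qquad
  \rho_o(x)=\tfrac12\,e^{-\abs x^2}\chi_{\{x_2>0\}}.
\end{equation}
The field $v$ is smooth, divergence free and independent of $(t,A,p)$,
and $\abs{v(x)}<(1+\abs x)e^{-\abs x^2}$. Thus it satisfies every
bound listed in (v.2), while $\nabla_xv$ is unbounded. The datum is in
$L^1\cap BV$.

\begin{proposition}
  \label{prop:ex}
  With the choices above, \eqref{eq:1} has a solution such that
  $\rho(t)\notin BV$ for all $t>0$.
\end{proposition}

\noindent The verification is at the end of Section~\ref{sec:TD}. The
example plays no role in the proof of Theorem~\ref{thm:main}.

\section{Technical Details}
\label{sec:TD}

We use Gr\"onwall's lemma, the theorems of Banach and Ascoli, and
elementary facts on $BV$ functions~\cite[Chapter~3]{AFP}. The only
other input is the following case of~\cite[\S~4, Theorem~5]{Kruzkov}.
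The continuity in time comes from the uniform $L^1$ modulus of
continuity of the viscous approximations obtained there.

\begin{theorem}[Kru\v zkov]
  \label{thm:K}
  If $q$ and $V$ are smooth and bounded together with all their
  derivatives, then~\eqref{eq:scalar} has a Kru\v zkov solution for
  every $\rho_o\in L^\infty(\R^d)$.
\end{theorem}

Fix $T>0$. We first study~\eqref{eq:scalar} on $[0,T]$. For $k$
outside the range of $\rho$, the terms with $q(k)$
in~\eqref{eq:entropy} cancel. Taking $k$ large, of either sign, shows
that $\rho$ solves~\eqref{eq:scalar} in distributions. For the same
reason, only the restriction of $q$ to $[0,R]$ matters for solutions
with values in $[0,R]$.

\begin{lemma}
  \label{lem:mass}
  Any Kru\v zkov solution of~\eqref{eq:scalar} with
  $\rho_o\in L^1(\R^d;[0,R])$ belongs to $C^0([0,T];L^1(\R^d;[0,R]))$
  and satisfies $\norm{\rho(t)}_{L^1}=\norm{\rho_o}_{L^1}$.
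\end{lemma}

\begin{proof}
  Combine the equation with~\eqref{eq:entropy} for $k=0$ and $k=R$,
  where $q(k)=0$. Both $u=\rho^-$ and $u=(\rho-R)^+$ then satisfy
  $\partial_tu+\dv J\le0$, with $\abs J\le c\,u$ for a constant $c$.
  Since $u$ is bounded, we may test with
  $\varphi_\lambda(x)=\exp\bigl(-\lambda\sqrt{1+\abs x^2}\bigr)$,
  $\lambda>0$, for which
  $\abs{\nabla\varphi_\lambda}\le\lambda\varphi_\lambda$. This gives
  $\frac{\mathrm d}{\mathrm dt}\int u\varphi_\lambda\le
  c\lambda\int u\varphi_\lambda$. As $u(0)=0$, we get $u=0$, that is,
  $0\le\rho\le R$.

  The same test in the equation gives
  $\abs{\frac{\mathrm d}{\mathrm dt}\int\rho\varphi_\lambda}\le
  c\lambda\int\rho\varphi_\lambda$. Apply Gr\"onwall's lemma and let
  $\lambda\to0$: the mass is conserved. Finally, for nonnegative
  functions of equal mass, convergence in $L^1_{loc}$ implies
  convergence in $L^1$.
\end{proof}

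A direct computation shows that the kernel in~\eqref{eq:D} satisfies
\begin{equation}
  \label{eq:kernel}
  (\eps+\abs z)\abs{\nabla\omega_\eps(z)}=(d+2)\,\omega_\eps(z),
  \qquad
  \int\abs z\,\omega_\eps(z)\dd z=d\,\eps .
\end{equation}
For $u,w\in L^1(\R^d)$, we have
\begin{gather}
  \label{eq:D1}
  \bigl|D_\eps(u,w)-\norm{u-w}_{L^1}\bigr|\le D_\eps(w,w),
  \qquad
  \lim_{\eps\to0}D_\eps(w,w)=0,
  \\
  \label{eq:D2}
  D_\eps(w,w)\le d\,\eps\,\TV(w),
  \qquad
  \TV(w)\le(d+2)\liminf_{\eps\to0}\frac{D_\eps(w,w)}{\eps}.
\end{gather}
The first relation is the triangle inequality. The next two follow
from
$D_\eps(w,w)=\int\norm{w(\cdot+z)-w}_{L^1}\,\omega_\eps(z)\dd z$. For
the last one, write
$\nabla(\omega_\eps*w)(x)=\int(w(y)-w(x))\nabla\omega_\eps(x-y)\dd y$.
By~\eqref{eq:kernel}, $\TV(\omega_\eps*w)\le(d+2)D_\eps(w,w)/\eps$,
and the total variation is lower semicontinuous.

Let $\Lip$ denote the Lipschitz constant on $[0,R]$. Given
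$\Lambda\ge1$, we call a pair $(q,V)$ as in~\eqref{eq:scalar}
\emph{$\Lambda$-admissible} if $\Lip(q)\le\Lambda$ and if, for all
$t\in[0,T]$, both $V(t,\cdot)$ and $\dv V(t,\cdot)$ are bounded by
$\Lambda$ and $\Lambda$-Lipschitz. For two such pairs, set
\[
  \delta(t)=\Lip(q_1-q_2)+\norm{(V_1-V_2)(t)}_{L^\infty}
  +\norm{\dv(V_1-V_2)(t)}_{L^\infty},
  \qquad
  \kappa=(d+3)\Lambda^2 .
\]

\begin{lemma}
  \label{lem:key}
  For $j=1,2$, let $\rho_j$ be a Kru\v zkov solution for the
  $\Lambda$-admissible pair $(q_j,V_j)$, with datum
  $\rho_o^j\in L^1(\R^d;[0,R])$. For $\eps>0$, the function
  $Y(t)=D_\eps(\rho_1(t),\rho_2(t))+\eps\norm{\rho_o^1}_{L^1}$
  satisfies
  \begin{equation}
    \label{eq:key}
    Y(t)\le Y(0)\,
    \exp\left(\kappa t+\frac\kappa\eps\int_0^t\delta(\tau)\dd\tau\right).
  \end{equation}
\end{lemma}

\begin{proof}
  Write $u=\rho_1(t,x)$, $w=\rho_2(s,y)$ and
  $Q_j=q_j(\max\{u,w\})-q_j(\min\{u,w\})$. Use~\eqref{eq:entropy} for
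  $\rho_1$ with $k=w$ and for $\rho_2$ with $k=u$. Adding, we obtain,
  in distributions in $(t,x,s,y)$,
  \[
    (\partial_t+\partial_s)\abs{u-w}
    +\dv\bigl(Q_1V_1(t,x)\bigr)+\nabla_y\cdot\bigl(Q_2V_2(s,y)\bigr)
    \le\abs S,
  \]
  where $S=q_2(u)\,\nabla_y\cdot V_2(s,y)-q_1(w)\,\dv V_1(t,x)$.
  Multiply by $\omega_\eps(x-y)$ and integrate in $(x,y)$. This is
  justified by a cutoff, since all the integrands are bounded by a
  multiple of the integrable function $(u+w)\,\omega_\eps(x-y)$. We
  find $(\partial_t+\partial_s)G\le H$ in distributions on $]0,T[^2$,
  where $G(t,s)=D_\eps(\rho_1(t),\rho_2(s))$ and
  \[
    H(t,s)=\iint\Bigl(
    \abs{Q_1V_1(t,x)-Q_2V_2(s,y)}\abs{\nabla\omega_\eps(x-y)}
    +\abs S\,\omega_\eps(x-y)\Bigr)\dd x\dd y .
  \]
  As a function of $(t,s,x,y,u,w)$, this integrand is continuous in
  $(t,s)$, and it is Lipschitz in $(u,w)$ with constant a multiple of
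  $\omega_\eps(x-y)$. By Lemma~\ref{lem:mass} and dominated
  convergence, $G$ and $H$ are continuous on $[0,T]^2$. Mollifying in
  $(t,s)$ and integrating along the diagonal, we thus get
  \begin{equation}
    \label{eq:diag}
    Y(t)\le Y(0)+\int_0^tH(\tau,\tau)\dd\tau .
  \end{equation}

  Now let $s=t$, omit the time variable, and set
  $\beta=\Lambda^2(1+\delta/\eps)$. Since $\Lambda\ge1$, we have
  $\Lambda\delta+\Lambda^2\abs{x-y}\le\beta\,(\eps+\abs{x-y})$.
  Therefore
  \begin{align*}
    \abs{Q_1V_1(x)-Q_2V_2(y)}
    &\le\abs{Q_1-Q_2}\abs{V_1(x)}+\abs{Q_2}\abs{V_1(x)-V_2(y)}
    \\
    &\le\abs{u-w}\bigl(\Lambda\delta+\Lambda^2\abs{x-y}\bigr)
      \le\beta\abs{u-w}(\eps+\abs{x-y}).
  \end{align*}
  Similarly, using $q_1(0)=q_2(0)=0$,
  \begin{align*}
    \abs S
    &\le\bigl(\abs{q_1(u)-q_1(w)}+\abs{q_2(u)-q_1(u)}\bigr)\abs{\dv V_1(x)}
      +\abs{q_2(u)}\abs{\nabla_y\cdot V_2(y)-\dv V_1(x)}
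    \\
    &\le\Lambda^2\abs{u-w}+u\bigl(\Lambda\delta+\Lambda^2\abs{x-y}\bigr)
      \le\beta\abs{u-w}+\beta\,u\,(\eps+\abs{x-y}).
  \end{align*}
  By~\eqref{eq:kernel} and the conservation of mass,
  \[
    H(t,t)\le\beta\left[(d+3)\,G(t,t)+(d+1)\,\eps\norm{\rho_o^1}_{L^1}\right]
    \le\kappa\left(1+\frac{\delta(t)}\eps\right)Y(t).
  \]
  Gr\"onwall's lemma applied to~\eqref{eq:diag} gives~\eqref{eq:key}.
\end{proof}

In the next lemma, $N(w)=\norm w_{L^1}+d\,\TV(w)$.

\begin{lemma}
  \label{lem:scalar}
  If $(q,V)$ is $\Lambda$-admissible and
  $\rho_o\in(L^1\cap BV)(\R^d;[0,R])$, then~\eqref{eq:scalar} has a
  unique Kru\v zkov solution, and
  \begin{equation}
    \label{eq:TV}
    \TV(\rho(t))\le(d+2)\,e^{\kappa t}N(\rho_o).
  \end{equation}
  The solutions of two such problems satisfy
  \begin{equation}
    \label{eq:stab}
    \norm{\rho_1(t)-\rho_2(t)}_{L^1}
    \le e^{\kappa t}\norm{\rho_o^1-\rho_o^2}_{L^1}
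    +2\,e^{\kappa(1+t)}N(\rho_o^2)\int_0^t\delta(\tau)\dd\tau .
  \end{equation}
\end{lemma}

\begin{proof}
  \emph{Equal fluxes.} If $\delta=0$, let $\eps\to0$
  in~\eqref{eq:key}. By~\eqref{eq:D1} we obtain~\eqref{eq:stab} in
  this case, and hence uniqueness.

  \emph{Equal solutions.} If also $\rho_1=\rho_2=\rho$,
  then~\eqref{eq:key} and~\eqref{eq:D2} give
  \begin{equation}
    \label{eq:self}
    D_\eps(\rho(t),\rho(t))\le\eps\,e^{\kappa t}N(\rho_o)
    \qquad\text{for all }\eps>0,
  \end{equation}
  and~\eqref{eq:TV} follows from~\eqref{eq:D2}.

  \emph{Equal data.} Let $\rho_o^1=\rho_o^2=\rho_o$, so that
  $Y(0)\le\eps N(\rho_o)$. Fix $t$ and take $\eps>\int_0^t\delta$.
  By~\eqref{eq:D1}, \eqref{eq:key} and~\eqref{eq:self},
  \[
    \norm{\rho_1(t)-\rho_2(t)}_{L^1}
    \le D_\eps(\rho_1(t),\rho_2(t))+D_\eps(\rho_2(t),\rho_2(t))
    \le2\,\eps\,e^{\kappa(1+t)}N(\rho_o).
  \]
  Letting $\eps$ decrease to $\int_0^t\delta$ proves~\eqref{eq:stab}
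  in this case.

  \emph{Existence.} Replace $q$ by the odd $2R$-periodic extension of
  its restriction to $[0,R]$, and extend $V$ constantly in time
  outside $[0,T]$. Mollify both with even nonnegative kernels. The
  resulting $q_h$ are odd and $2R$-periodic, so they vanish at $0$ and
  $R$, and the pairs $(q_h,V_h)$ are $\Lambda$-admissible.
  Theorem~\ref{thm:K} provides solutions $\rho_h$, to which
  Lemma~\ref{lem:mass} and~\eqref{eq:TV} apply. At each time, the
  measure $\dv(q_h(\rho_h)V_h)$ has total variation at most
  $\Lambda^2(\TV(\rho_h(t))+\norm{\rho_o}_{L^1})$. Hence the maps
  $t\mapsto\rho_h(t)$ are uniformly bounded in $BV$ and uniformly
  Lipschitz in $L^1$. By Ascoli's theorem, a subsequence converges in
  $C^0([0,T];L^1_{loc})$ to some $\rho$ with values in $[0,R]$.

  Since $q_h$, $V_h$ and $\dv V_h$ converge locally uniformly,
  \eqref{eq:entropy} passes to the limit whenever $\{\rho=k\}$ is
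  negligible, that is, for all but countably many $k$. For the
  remaining $k$, approach $k$ from both sides and average the two
  limiting inequalities. Thus $\rho$ is a Kru\v zkov solution.

  To get~\eqref{eq:stab} in general, compare $\rho_1$ and $\rho_2$
  with the solution for the pair $(q_1,V_1)$ and the datum $\rho_o^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The assumptions are preserved by forward translations in time, so we
  may take $t_o=0$. Fix $T,M>0$. Below, $\Lambda$ and $C$ depend only
  on $T$, $M$, the dimensions and the bounds in the assumptions. When
  two triples $(q_j,v_j,F_j)$ are involved, we take bounds common to
  both and assume $\Delta<+\infty$.

  \paragraph{The map $\cT$.}
  Let $P$ be the nondecreasing function that solves the linear
  equation
  \[
    P(t)=M+\int_0^tC_F(s)\,\bigl(1+L_BM+P(s)\bigr)\dd s .
  \]
  For $z=(r,\pi)$, write $\norm{z(t)}=\norm{r(t)}_{L^1}+\abs{\pi(t)}$,
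  and consider the closed set
  \[
    X=\left\{(r,\pi)\in C^0\bigl([0,T];L^1(\R^d;[0,R]^n)\times\R^m\bigr)
      \colon\norm{r(t)}_{L^1}\le M,\ \abs{\pi(t)}\le P(t)\right\}.
  \]
  Given $z\in X$, set $a^i(t,x)=\cA^i(r(t))(x)$ and
  \[
    V^i(t,x)=v^i\bigl(t,x,a^i(t,x),\pi(t)\bigr),
    \qquad
    f(t)=F\bigl(t,\pi(t),\cB(r(t))(\pi(t))\bigr).
  \]
  Then $\norm{a^i(t)}_{C^2_b}\le L_AM$ and $\abs{\pi(t)}\le P(T)$.
  Both $V^i$ and $\nabla_xV^i$ are continuous, and
  \[
    \dv V^i=\dv v^i+\operatorname{tr}\bigl(\nabla_Av^i\,\nabla_xa^i\bigr).
  \]
  By \textbf{(v)} and \textbf{($\boldsymbol{\cA}$)}, each of $v^i$,
  $\dv v^i$, $\nabla_Av^i$, evaluated at $(t,x,a^i,\pi)$, and
  $\nabla_xa^i$ is bounded and Lipschitz both in $x$ and in $z(t)$,
  uniformly in the other variables. Hence the same holds for $V^i$ and
  $\dv V^i$. In particular, $(q^i,V^i)$ is $\Lambda$-admissible. By
  \textbf{(F)} and \textbf{($\boldsymbol{\cB}$)}, $f$ is measurable,
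  $f(t)$ is Lipschitz in $z(t)$ uniformly in $t$, and
  $\abs{f(t)}\le C_F(t)(1+L_BM+P(t))$.

  For $(\rho_o,p_o)\in\cD_M$, define $\cT z=(\rho,p)$ as follows:
  $\rho^i$ is the solution given by Lemma~\ref{lem:scalar} for the
  pair $(q^i,V^i)$ and the datum $\rho_o^i$, and $p(t)=p_o+\int_0^tf$.
  By Lemma~\ref{lem:mass} and the choice of $P$, $\cT$ maps $X$ into
  itself.

  The fixed points of $\cT$ are solutions to~\eqref{eq:1} on $[0,T]$.
  Conversely, let $(\rho,p)$ be any solution with datum
  $(\rho_o,p_o)$. By Lemma~\ref{lem:mass}, $\rho$ takes values in
  $[0,R]^n$ and $\norm{\rho(t)}_{L^1}\le M$. Gr\"onwall's lemma then
  gives $\abs p\le P$. So $(\rho,p)\in X$, and it is a fixed point by
  the uniqueness in Lemma~\ref{lem:scalar}.

  \paragraph{The basic estimate.}
  For $j=1,2$, let $\cT_j$ correspond to $(q_j,v_j,F_j)$ and to the
  datum $(\rho_o^j,p_o^j)\in\cD_M$. Take $z_j\in X$ and set
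  \[
    (\rho_j,p_j)=\cT_jz_j,
    \qquad
    E(t)=\norm{z_1(t)-z_2(t)}+\Delta .
  \]
  Change first $z_1$ into $z_2$ and then the coefficients. By the
  Lipschitz bounds above and the formula for $\dv V^i$, the function
  $\delta$ associated with $(q_1^i,V_1^i)$ and $(q_2^i,V_2^i)$ is
  bounded by a multiple of $E$. So is $\abs{f_1-f_2}$, almost
  everywhere. Therefore, by~\eqref{eq:stab},
  \begin{equation}
    \label{eq:basic}
    \begin{aligned}
      \norm{\rho_1(t)-\rho_2(t)}_{L^1}
      &\le e^{\kappa t}\norm{\rho_o^1-\rho_o^2}_{L^1}+C\int_0^tE(s)\dd s,
      \\
      \abs{p_1(t)-p_2(t)}
      &\le\abs{p_o^1-p_o^2}+C\int_0^tE(s)\dd s .
    \end{aligned}
  \end{equation}

  \paragraph{Existence and uniqueness.}
  For $\cT_1=\cT_2=\cT$, estimate~\eqref{eq:basic} gives
  \[
    \norm{\cT z_1(t)-\cT z_2(t)}\le2C\int_0^t\norm{z_1(s)-z_2(s)}\dd s .
  \]
  Thus $\cT$ is a contraction, with constant $1/2$, for the complete
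  distance $\sup_{t\in[0,T]}e^{-4Ct}\norm{z_1(t)-z_2(t)}$. Since $T$
  and $M$ are arbitrary, each datum in $\cD$ has a unique global
  solution. It stays in $\cD$ by~\eqref{eq:TV}. This defines $\cP$ and
  proves~2. Property~1 follows from uniqueness.

  \paragraph{Stability.}
  Now let $z_j=(\rho_j,p_j)$ be the fixed point of $\cT_j$, so that
  \[
    E(0)=\norm{\rho_o^1-\rho_o^2}_{L^1}+\abs{p_o^1-p_o^2}+\Delta .
  \]
  Adding the two lines of~\eqref{eq:basic} and applying Gr\"onwall's
  lemma, we get $E(t)\le e^{(\kappa+2C)T}E(0)$. Insert this bound
  in~\eqref{eq:basic} and use $e^{\kappa t}\le1+\kappa e^{\kappa T}t$.
  For a constant $C_T$ and all $t\in[0,T]$,
  \begin{align*}
    \norm{\rho_1(t)-\rho_2(t)}_{L^1}
    &\le\norm{\rho_o^1-\rho_o^2}_{L^1}+C_T\,t\,E(0),
    \\
    \abs{p_1(t)-p_2(t)}
    &\le\abs{p_o^1-p_o^2}+C_T\,t\,E(0).
  \end{align*}
  Choose a continuous function $c$ with $c\ge C_T$ on $[T-1,T]$ for
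  every integer $T\ge1$. The case $\Delta=0$ is~3, with
  $\mathcal L(t)=t\,c(t)$. The case of equal data is~4, with
  $\mathcal K(t)=t\,c(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
  The flow of the field~\eqref{eq:ex} preserves area and rotates the
  circle of radius $r$ by the angle $t\,g(r)$. In polar coordinates,
  it transports $\rho_o$ to
  \[
    \rho(t,r,\theta)=\tfrac12\,e^{-r^2}\chi_{\{\sin(\theta-t\,g(r))>0\}}.
  \]
  Every function of $\rho$ solves $\partial_tu+\dv(u\,v)=0$, and
  $q(\rho)=\rho$. Hence~\eqref{eq:entropy} holds with equality, and
  $\rho\in C^0(\R^+;L^1)$, together with a constant $p$,
  solves~\eqref{eq:1}. Across the curve $\theta=t\,g(r)$, whose length
  element is at least $t\,r\abs{g'(r)}\dd r$, the function $\rho(t)$
  jumps by $e^{-r^2}/2$. So, for $t>0$,
  \[
    \TV(\rho(t))
    \ge\frac t2\int_0^{\infty}r\,e^{-r^2}\abs{g'(r)}\dd r
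    \ge t\int_0^{\infty}r^2
    \left(3\,e^{r^2}\bigl|\cos e^{3r^2}\bigr|-e^{-2r^2}\right)\dd r
    =+\infty,
  \]
  as the substitution $\xi=e^{3r^2}$ shows.
\end{proof}

\end{document}
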